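\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sT}{\mathcal{T}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
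\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title{Unirational fibrations on manifolds with big tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective manifold. We show that $T_X$ is big if and only if $X$ has a rational fibration with unirational fibres whose relative tangent sheaf is big. In particular a Fano manifold with Picard number one and big tangent bundle is unirational if its variety of minimal rational tangents is not dual defective. The proof rests on a second characterisation: $T_X$ is big if and only if the canonical extension of $X$ carries $2\dim X$ algebraically independent regular functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n\geq 1$. Positivity of the tangent bundle produces rational curves, and by the theorems of Bogomolov--McQuillan \cite{BM16} and Campana--P\u{a}un \cite{CP19} it produces fibrations with rationally connected fibres. The aim of this paper is to obtain \emph{unirational} fibres from the following weak form of positivity.

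\begin{definition}
A reflexive sheaf $\sF$ on $X$ is big if $H^0(X,S^{[m]}\sF\otimes L^{-k})\neq 0$ for some ample line bundle $L$ and some integers $m,k>0$.
\end{definition}

For a vector bundle this means that the tautological class is big \cite[Lemma 2.3]{HLS22}. The tangent bundle is big for toric manifolds \cite{Hsi15} and for many other almost homogeneous manifolds \cite{Liu23}. H\"oring, Liu and Shao \cite{HLS22} settled the question for del Pezzo surfaces, hypersurfaces and del Pezzo threefolds, and found that $T_X$ can be big although $X$ has no vector fields. Further classes were treated in \cite{HL23,FL24,KKL22,KK26}. In general a manifold with big tangent bundle is known to be uniruled. Mallory asked which other conditions it must satisfy \cite[Question 9.4]{Mal21}, and the problem of finding a geometric characterisation is raised in \cite{HLS22}.

Our first result concerns the canonical extensions of Greb and Wong. The Chern class of an ample line bundle $L$ defines an extension
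\begin{equation}\label{eq:atiyah}
0\to\sO_X\to V\to T_X\to 0,
\end{equation}
and the canonical extension is the affine bundle $M_L:=\PP(V)\setminus\PP(T_X)$ over $X$. If $M_L$ is affine, then $T_X$ is big \cite[Cor.4.4]{GW20}. If $T_X$ is nef and big, then $M_L$ is affine \cite[Thm.1.2]{HP21}. Bigness alone corresponds to the birational version of affineness:

\begin{theorem}\label{thm:extension}
Let $X$ be a projective manifold of dimension $n$, and let $L$ be an ample line bundle on $X$. Then the following are equivalent.
\begin{enumerate}[(a)]
\item $T_X$ is big.
\item $V$ is big.
\item $M_L$ carries $2n$ algebraically independent regular functions.
\end{enumerate}
\end{theorem}

The difficult implication is (a) $\Rightarrow$ (b). The obstructions to lifting symmetric tensors to $V$ lie in cohomology groups that need not vanish, and the algebras involved are not assumed to be finitely generated. Theorem \ref{thm:extension} leads to our main statement:

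\begin{theorem}\label{thm:main}
Let $X$ be a projective manifold. Then $T_X$ is big if and only if there exists a dominant rational map $\Phi\colon X\dashrightarrow Y$ such that
\begin{enumerate}[(a)]
\item the general fibre of $\Phi$ is irreducible and unirational;
\item the saturated subsheaf $T_{X/Y}\subset T_X$ is big.
\end{enumerate}
Moreover $\Phi$ can be chosen such that its generic fibre becomes unirational over the field $\C(X)$.
\end{theorem}

Condition (b) implies that $\dim Y<\dim X$. Nothing more can be said about the base: if $A$ is ample on any manifold $Y$, the relative tangent bundle of $\PP(\sO_Y\oplus A)\to Y$ is big. For the proof we consider a symplectic vector bundle on $\PP(V)$ and its Harder--Narasimhan filtration with respect to an extremal movable class. The filtration is self-dual, and one of its steps is an isotropic foliation whose leaves are parametrised by polynomials.

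Finally we turn to Fano manifolds with Picard number one. Here the variety of minimal rational tangents (VMRT) can be used to eliminate the base:

\begin{theorem}\label{thm:fano}
Let $X$ be a Fano manifold with Picard number one such that $T_X$ is big. Assume that $X$ has a family of minimal rational curves whose VMRT at a general point is not dual defective. Then $X$ is unirational.
\end{theorem}

The assumption holds whenever the VMRT is not covered by lines. We do not know if it can be removed. Let us recall that the unirationality of rationally connected manifolds is a classical problem. A positive answer is claimed in the preprint \cite{Mag26}, which we have not checked and do not use.

\section{Definitions and basic facts}

We work over $\C$ and refer to \cite{Laz04} for volumes and multiplier ideals. Projectivisations are in the sense of Grothendieck. A $\Q$-Cartier divisor is identified with its pull-back to any higher birational model. We write $D_1\leq D_2$ if $D_2-D_1$ is effective, and $D_1\preceq D_2$ if it is pseudoeffective. Note that an intersection number of nef classes is monotone with respect to $\preceq$ in each factor. All valuations are of the form $v=\ord_E$ for a prime divisor $E$ on some model, and $a_Z(v)$ denotes the log discrepancy over a manifold $Z$.

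\subsection{Slopes}

A class $\gamma\in N_1(P)$ on a projective manifold $P$ is movable if it is non-negative on effective divisors. Torsion-free sheaves have Harder--Narasimhan filtrations with respect to $\gamma$, and reflexive tensor products of semistable sheaves are semistable \cite[Sect.2, Thm.4.2]{GKP16}. In particular
\begin{equation}\label{eq:slopes}
\mu_{\min}(\wedge^{[2]}\sG)\geq 2\mu_{\min}(\sG),\qquad \mu_{\max}(S^{[i]}\sG^*)\leq -i\,\mu_{\min}(\sG).
\end{equation}

\subsection{The symplectic cone}\label{sub:cone}

Replacing $L$ by a power does not change $V$ or $M_L$, so we always assume that $L$ is very ample. Let $X^\times$ be the affine cone over $(X,L)$ without its vertex. Then $V$ is the sheaf of $\C^*$-invariant vector fields on $X^\times$, and $\sO_X\subset V$ is generated by the Euler field $\theta$. The manifold
$$
N:=T^*X^\times
$$
is symplectic of dimension $2n+2$, and its ring of regular functions is
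$$
\sA=\bigoplus_{m\geq 0,\ k\in\Z}\sA_{m,k},\qquad \sA_{m,k}=H^0(X,S^mV\otimes L^k).
$$
The open sets $\{s\neq 0\}$, for $s\in H^0(X,L)$, are affine and cover $N$, so $N$ is quasi-affine. The grading comes from an action of $\TT=(\C^*)^2$, and the complement of the zero section in $N$ is a principal $\TT$-bundle over $\PP(V)$. We view $\theta$ as an element of $\sA_{1,0}$. Its zero set is $N_0=X^\times\times_XT^*X$.

The Poisson bracket has weight $(-1,0)$. Functions coming from $X^\times$ commute with each other, and $\{\ell,s\}=\ell(s)$ for a vector field $\ell$ and a function $s$ on $X^\times$. Moreover
\begin{equation}\label{eq:euler}
\{\theta,g\}=kg
\end{equation}
for every rational function $g$ of weight $(m,k)$.

\section{Poles of bivector fields}

Since $\Spec\sA$ need not be of finite type, we will have to work with approximations on which the Poisson bracket has poles. In this section we bound these poles.

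\subsection{Fujita approximations}

\begin{setup}\label{setup}
Let $Z$ be a projective manifold of dimension $d\geq 2$, let $B$ be a reduced divisor and $\Lambda$ an effective divisor on $Z$. We assume that
\begin{enumerate}[(a)]
\item $\Lambda-B'$ is ample for some effective $\Q$-divisor $B'$ supported on $B$;
\item for all $j$, every member of $|j\Lambda|$ contains $jB$.
\end{enumerate}
The integer $j$ is always sufficiently divisible. Let $p\colon W=W_j\to Z$ be a log resolution of $B$ and the base ideal of $|j\Lambda|$ that is an isomorphism over $Z\setminus B$. On $W$ we write
$$
\Lambda=I_j+G_j,
$$
where $jG_j$ is the fixed part of $|j\Lambda|$. Then $I_j$ is an effective semiample $\Q$-divisor and $B\leq G_j\leq B'$. We set $\sigma(v):=\inf_j v(G_j)$.
\end{setup}

\begin{lemma}\label{lem:fujita}
In the situation of Setup \ref{setup} the following holds.
\begin{enumerate}[(a)]
\item There is a constant $C$ such that $v(G_j)\leq\sigma(v)+\frac Cj v(B)$ for all $v$ and $j$.
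\item For $j\to\infty$ we have $I_j^d\to\vol(\Lambda)$ and $I_j^{d-1}\cdot(B+K_{W/Z})\to 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a very ample divisor $A_0$. Choose $j_0$ such that $|j_0\Lambda-K_Z-(d+1)A_0|$ has no base points outside $B$. Its base ideal contains $\sO_Z(-CB)$ for some $C$, and so does the base ideal of $|j_0\Lambda-K_Z|$.

The sheaf $\sO_Z(K_Z+(d+1)A_0+i\Lambda)\otimes\sJ(\|i\Lambda\|)$ is globally generated, and $v(\sJ(\|i\Lambda\|))\leq i\sigma(v)$ by subadditivity \cite[Sect.11.2]{Laz04}. Taking $i=j-j_0$ we obtain (a).

By Fujita's theorem \cite[Sect.11.4]{Laz04} we have $I_j^d\to\vol(\Lambda)$. The orthogonality estimate \cite[Thm.4.1]{BDPP13} gives $I_j^{d-1}\cdot G_j\to0$, hence $I_j^{d-1}\cdot B\to 0$. Thus it suffices to show that $v(K_{W/Z})\leq (d+2)C\,v(B)$ if $v=\ord_E$ for a prime divisor $E\subset W$ with $I_j^{d-1}\cdot E>0$.

The Stein factorisation of the morphism defined by $|jI_j|$ is birational, and it is an isomorphism at the generic point of $E$. By Kawamata--Viehweg vanishing the direct image of $\sO_W(K_W+(d+1)jI_j)$ is $0$-regular, hence globally generated. So $E$ is not a fixed component of $|K_W+(d+1)jI_j|$. This gives a member of $|K_Z+(d+1)j\Lambda|$ with multiplicity $(d+1)j\,v(G_j)-v(K_{W/Z})$ along $E$. Adding a general member of $|j_0\Lambda-K_Z|$ we get
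$$
(d+1)j\,v(G_j)-v(K_{W/Z})+Cv(B)\geq (d+1)j\,\sigma(v).
$$
We conclude with (a).
\end{proof}

\subsection{The pole estimate}

We use the following results on the Monge--Amp\`ere equation.

\begin{theorem}\label{thm:MA}
Let $(W,\omega_0)$ be a compact K\"ahler manifold of dimension $d$. Let $\tau=e^{\psi^+-\psi^-}\omega_0^d$ be a measure of total mass $\int\omega_0^d$, where $\psi^\pm$ are quasi-psh and $e^{-\psi^-}\in L^{1+\varepsilon}$ for some $\varepsilon>0$. By \cite{Kol98} there is a bounded $\omega_0$-psh function $\psi$ with $(\omega_0+dd^c\psi)^d=\tau$ and $\sup\psi=0$.
\begin{enumerate}[(a)]
\item \cite{Pau08}, \cite[App.B]{BBEGZ19} On a Zariski open set where $\psi^\pm$ are smooth, $\omega_0+dd^c\psi$ is a K\"ahler form, and it is bounded by a constant multiple of $e^{-\psi^-}\omega_0$.
\item \cite[Thm.A]{DGG23} Let $\nu$ be a probability measure such that $\int e^{-\psi'/C}d\nu\leq C$ for all $\omega_0$-psh functions $\psi'$ with $\sup\psi'=0$. Assume that $\tau/\!\int\tau$ has a density of norm at most $C$ in $L^r(\nu)$, where $r>1$. Then $\sup|\psi|$ is bounded in terms of $d$, $r$ and $C$ only.
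\end{enumerate}
\end{theorem}

For a rational bivector field $\Pi\neq0$ we define the logarithmic pole order by
$$
\beta(v):=\max_{g,h}\ -v\big(\Pi(\dlog g\wedge \dlog h)\big),
$$
where $g,h$ run through the non-zero rational functions. If $(x,z_2,\dots,z_d)$ are coordinates at a general point of $E=\{x=0\}$, then $\beta(\ord_E)$ is the largest pole order of $\Pi(\eta)$, where $\eta$ is one of the forms $\dlog x\wedge dz_i$ and $dz_i\wedge dz_k$.

\begin{proposition}\label{prop:poles}
In the situation of Setup \ref{setup}, let $\Pi\neq 0$ be a rational bivector field that is a regular section of $\wedge^2T_Z\otimes\sO_Z(-\Lambda)$ over $Z\setminus B$. Let $\rho\geq1$ be an integer, and let $\Gamma\sim_\Q K_Z+\rho\Lambda$ be effective. Assume that for some $j_1$ we have $a_Z(v)+v(\Gamma)-\rho\, v(G_{j_1})>0$ for all $v$. Then for all $v$ we have
$$
\beta(v)+v(\Lambda)-\sigma(v)\leq a_Z(v)+v(\Gamma)-\rho\,\sigma(v).
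$$
\end{proposition}

This is a substitute, without finite generation, for the extension theorem of \cite{GKKP11}. We apply the Bochner formula to Monge--Amp\`ere metrics as in Guenancia's work on semistability \cite{Gue16}. The comparison with an auxiliary Monge--Amp\`ere equation is an idea taken from \cite{GPSS24}.

\begin{proof}
We normalise $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and identify a metric on $\sO_Z(\Lambda)$ with its weight in the canonical trivialisation over $Z\setminus\Lambda$. Fix a smooth metric $\varphi_Z$ and a K\"ahler form $\chi$ on $Z$. Let $\xi$ be a multivalued rational $d$-form with divisor $\Gamma-\rho\Lambda$, so that $|\xi|^2e^{-\rho\varphi}$ is a measure for every metric $\varphi$. Let $U\subset Z$ be the complement of a divisor containing $B$, $\Lambda$, $\Gamma$ and the zeros of $\Pi$. Constants are independent of $j$ unless they carry the index $j$.

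\emph{Step 1. Reference metrics.} For small rational $\delta>0$ the divisor $G_*=(1-\delta)G_{j_1}+\delta B'$ still satisfies $a_Z(v)+v(\Gamma)-\rho\, v(G_*)>0$ for all $v$. Since $\Lambda-G_*$ is semiample, there is a psh metric $\varphi_*\leq\varphi_Z$ with analytic singularities given by $G_*$. The density of $|\xi|^2e^{-\rho\varphi_*}$ lies in $L^r(\chi^d)$ for some $r>1$.

For small $c>0$ the divisor $\Lambda-B'+cB$ is ample, so $v(G_*)\geq\sigma(v)+\delta c\,v(B)$. By Lemma \ref{lem:fujita}(a) we get $G_j\leq G_*-\frac{\delta c}{2}B$ for $j\gg0$. Hence a small perturbation of $I_j+G_j$ gives a decomposition $\Lambda=A+G$ on $W=W_j$ such that $A$ is ample, $0\leq G\leq G_*$, and
\begin{equation}\label{eq:mass}
A^d\to\vol(\Lambda),\qquad A^{d-1}\cdot(B+K_{W/Z})\to0 .
\end{equation}

There is a metric $\varphi_0\leq\varphi_Z+1$ with curvature $\omega_0+[G]$, where $\omega_0$ is a K\"ahler form on $W$, that has the following property:
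\begin{equation}\label{eq:envelope}
\text{if $\varphi'\leq\varphi_Z$ is a metric with curvature $\geq[G]$ on $W$, then $\varphi'\leq\varphi_0$.}
\end{equation}
Indeed, start with any metric $\varphi_1$ of curvature $\omega_1+[G]$ with $\omega_1$ K\"ahler. The function $\varphi_Z-\varphi_1\colon W\to(-\infty,+\infty]$ is continuous. The largest $\omega_1$-psh function below it is a decreasing limit of K\"ahler potentials \cite{BK07}, and by compactness these are eventually at most $\varphi_Z-\varphi_1+1$. Add such a potential to $\varphi_1$.

By \eqref{eq:envelope} we have $\varphi_*\leq\varphi_0$, so the measure $\tau:=|\xi|^2e^{-\rho\varphi_0}$ satisfies
\begin{equation}\label{eq:tau}
e^{-\rho}|\xi|^2e^{-\rho\varphi_Z}\leq\tau\leq|\xi|^2e^{-\rho\varphi_*}.
\end{equation}
Let $\psi'$ be $\omega_0$-psh with $\sup\psi'=0$. Then $\varphi_0+\psi'-\varphi_Z$ is at most $\psi'+1$, and its supremum is non-negative by \eqref{eq:envelope}. It is psh with respect to a fixed form on $Z$, so the uniform Skoda estimate on $Z$ yields $\int e^{-\psi'/C}\chi^d\leq C$. Thus Theorem \ref{thm:MA}(b) applies, with a bound independent of $j$, to measures $g\tau$ with $g$ smooth, positive and uniformly bounded.

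On $W$ the zeros and poles of $\tau$ are given by $K_{W/Z}+\Gamma-\rho G$. The negative part of this divisor lies over $B$ and has coefficients less than one. So Theorem \ref{thm:MA}(a) also applies to these measures on $U$.

\emph{Step 2. The norm of $\Pi$ is bounded outside a small set.} Let $\varphi$ be the metric with $\sup(\varphi-\varphi_0)=0$ such that $\omega:=\omega_0+dd^c(\varphi-\varphi_0)$ satisfies $\omega^d=c_j\tau$. By \eqref{eq:mass} and \eqref{eq:tau} we have $C^{-1}\leq c_j\leq C$, and by Step 1 we have $\varphi_0-\varphi\leq C$. On $U$ we have $\mathrm{Ric}\,\omega=\rho\,\omega_0\geq0$. With $\Delta_\omega=\tr_\omega dd^c$, the Bochner formula gives $\Delta_\omega\log|\Pi|^2_\omega\geq-\rho\tr_\omega\omega_0$. Hence the function
$$
u:=\log|\Pi|^2_\omega+\varphi+\rho(\varphi_0-\varphi)
$$
satisfies $\Delta_\omega u\geq-\rho d$ on $U$. We claim that for some constant $K'$
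\begin{equation}\label{eq:claim}
\int_{\{u>K'\}}\omega^d\to0\qquad(j\to\infty).
\end{equation}

We have $u\leq 2\log\tr_\chi\omega+\log|\Pi|^2_\chi+\varphi_Z+C$, and $\int\omega\wedge\chi^{d-1}$ is bounded. So the $\chi^d$-measure of $\{u\geq K\}$ tends to zero for $K\to\infty$, uniformly in $j$. Set $C_1=(\rho+2)^d$. By \eqref{eq:tau} we can fix $K$ such that $\{u\geq K\}$ has $\omega^d$-measure at most $A^d/2C_1$ for all $j\gg 0$.

On $W$ the field $\Pi$ is a section of $\wedge^2T_W\otimes\sO_W(K_{W/Z}+CB-\Lambda)$. By Theorem \ref{thm:MA}(a), after increasing $C$, the function $e^{u/2}$ has at most poles along $K_{W/Z}+CB$. Let $\Theta$ be the sum of this divisor and a small positive rational multiple of $W\setminus U$. By \eqref{eq:mass} we can arrange that $A^{d-1}\cdot\Theta\to0$. Choose $l$ such that $l\Theta$ is integral, let $s$ be its canonical section and $|s|$ a smooth norm. For $t>0$ the function
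$$
u_t:=u+\frac1l\log\frac{|s|^2}{|s|^2+t}
$$
tends to $-\infty$ along $W\setminus U$, and it increases to $u$ for $t\to0$. On $U$ we have $dd^cu_t=dd^cu-\kappa_t$, where $\kappa_t$ is a smooth form on $W$ in the class of $\Theta$ and $\kappa_t\geq-C_j\frac{t}{|s|^2+t}\,\omega_0$. Set $h_t=\max(\tr_\omega\kappa_t,0)$. Since $\omega$ has bounded potentials, dominated convergence gives
$$
\limsup_{t\to0}\int_U h_t\,\omega^d\leq d\,(A^{d-1}\cdot\Theta).
$$

The set $\{u_t\geq K\}$ is compact in $U$ and contained in $\{u\geq K\}$. So there is a smooth function $0<g\leq C_1$ on $W$ that equals $C_1$ on this set and satisfies $\int g\,\omega^d=A^d$. Solve $(\omega+dd^c\psi)^d=g\,\omega^d$ with $\sup\psi=0$. By Step 1 the function $\psi$ is smooth on $U$ and $\psi\geq-C_2$, with $C_2$ independent of $j$ and $t$. The inequality between arithmetic and geometric means gives $\Delta_\omega\psi\geq d(g^{1/d}-1)$. Therefore
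$$
\Delta_\omega(u_t+\psi)\geq d-h_t\qquad\text{on }\{u_t\geq K\}.
$$
Choose a regular value $K_t\in(K,K+1)$ of $u_t+\psi$. The open set $S=\{u_t+\psi>K_t\}$ lies in $\{u_t\geq K\}$, and $\int_S\Delta_\omega(u_t+\psi)\,\omega^d\leq0$ by Stokes' theorem. Thus $d\int_S\omega^d\leq\int_U h_t\,\omega^d$. Since $S$ contains $\{u_t>K'\}$ for $K'=K+1+C_2$, we can let $t\to 0$ and bound the integral in \eqref{eq:claim} by $A^{d-1}\cdot\Theta$. This proves the claim.

\emph{Step 3. Conclusion.} Let $v=\ord_E$, where $E$ is a smooth divisor on a fixed smooth projective model $Z'\to Z$. Choose a small chart at a general point of $E=\{x=0\}$ and a form $\eta$ as above such that $\Pi(\eta)$ has a pole of order $\beta(v)$. Fix $0<\varepsilon<1$. The sum $\chi'$ of $dd^c|s_E|^{2\varepsilon}$ and a large K\"ahler form on $Z'$ is a positive current with bounded potentials, and $|x|^{2\varepsilon}\eta\wedge\bar\eta\leq C\chi'^2$ on the chart. On $\{u\leq K'\}$ we have $|\Pi|^2_\omega e^{\varphi}\leq C$, hence
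$$
|x|^{2\varepsilon}|\Pi(\eta)|^2e^{\varphi}\omega^d\leq C|x|^{2\varepsilon}\eta\wedge\bar\eta\wedge\omega^{d-2}\leq C\chi'^2\wedge\omega^{d-2}.
$$
The total mass of the right-hand side is a multiple of $\{\chi'\}^2\cdot A^{d-2}$, which is bounded since $A\preceq\Lambda$.

The functions $\varphi_0+v(\Lambda)\log|x|^2$ are psh on the chart and uniformly bounded from above. Their Lelong number along $E$ is $v(G)\geq\sigma(v)$. So on a smaller chart we have $\varphi_0\leq(\sigma(v)-v(\Lambda))\log|x|^2+C$. Since $e^\varphi\omega^d\geq C^{-1}|\xi|^2e^{-(\rho-1)\varphi_0}$, the left-hand side above is at least $C^{-1}|x|^{2b-2}$ times the Lebesgue measure, where
$$
b=\varepsilon-\beta(v)-v(\Lambda)+\sigma(v)+a_Z(v)+v(\Gamma)-\rho\,\sigma(v).
$$
By \eqref{eq:tau} and \eqref{eq:claim} the Lebesgue measure of $\{u>K'\}$ tends to zero. Fatou's lemma shows that $|x|^{2b-2}$ is integrable, so $b>0$. Now let $\varepsilon\to0$.
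\end{proof}

\section{Canonical extensions}

We use the notation of Subsection \ref{sub:cone}, set $d=2n+2$, and denote by $\Pi$ the Poisson bivector field of $N$.

\subsection{Valuations on the symplectic cone}

For non-zero rational functions $g,h$ we write
$$
[g,h]:=\theta\,\frac{\{g,h\}}{gh}.
$$
By \eqref{eq:euler} we have $[\theta,g]=k$ if $g$ has weight $(m,k)$. Taking $g\in H^0(X,L)$ we see that
\begin{equation}\label{eq:betatheta}
\beta(v)\geq v(\theta)\qquad\text{for all }v.
\end{equation}
The next lemma is the place where the Lagrangian fibration $N\to X^\times$ is used.

\begin{lemma}\label{lem:key}
Let $v$ be a valuation of $\C(N)$, let $s_0,s_1\in H^0(X,L)$, and set $h=s_1/s_0$. Let $z_1,\dots,z_{2n}$ be rational functions. Assume that $z_1,\dots,z_{2n},h$ are units for $v$ with algebraically independent residues, and that $v([z_i,z_k])>0$ for all $i,k$.
\begin{enumerate}[(a)]
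\item There is no rational function $y\neq 0$ such that $v(y)\neq0$ and $v([z_i,y])>0$ for all $i$.
\item If $v(s_0)\neq0$, then $v(g)=k\,v(s_0)$ for every rational function $g\neq0$ of weight $(m,k)$ that Poisson commutes with $s_0$ and $s_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of the valuation ring, and denote by $\langle\ ,\ \rangle$ the pairing of $1$-forms defined by $\theta\Pi$. If $v(y)\neq0$, the forms $\dlog z_i,\dlog y,\dlog h$ are a basis of the module of logarithmic forms over the valuation ring. Taking residues, we see that the coefficient of $\dlog y$ in $\dlog g$ is congruent to $v(g)/v(y)$ modulo $\mathfrak m$.

(a) The forms $\dlog\theta$ and $\dlog s_0$ are orthogonal to $\dlog h$. Hence their pairing does not change if we delete their components along $\dlog h$. If $y$ exists, the pairing therefore lies in $\mathfrak m$. Yet it is equal to $[\theta,s_0]=1$.

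(b) Take $y=s_0$. Let $\eta$ and $\eta'$ be the components of $\dlog\theta$ and $\dlog g$ in the span of the $\dlog z_i$, and write $\dlog g=\eta'+b\dlog s_0+b'\dlog h$. Since $g,s_0,h$ commute with each other, $\eta'$ is orthogonal to $\dlog s_0$ and $\dlog h$. Thus
$$
k=[\theta,g]=\langle\eta,\eta'\rangle+b\equiv v(g)/v(s_0)\pmod{\mathfrak m}.
$$
Both sides are rational numbers, so they are equal.
\end{proof}

If $V$ is not big, then $\sA_{m,k}=0$ for $k<0$. So for every integer $q>0$ we obtain a positive grading of $\sA$ by giving $\sA_{m,k}$ the degree $m+qk$.

\begin{lemma}\label{lem:compactification}
Assume that $V$ is not big, and fix $q$. Then there exist $Z,B,\Lambda$ as in Setup \ref{setup} such that $N=Z\setminus\Lambda$ and the following holds.
\begin{enumerate}[(a)]
\item $H^0(Z,j\Lambda)$ is the space of elements of $\sA$ of degree at most $j$.
\item On $Z\setminus B$ the divisor $\Lambda$ coincides with a prime divisor $Z_\infty$, and $\ord_{Z_\infty}=-\deg$. We have $\beta(\ord_{Z_\infty})\leq-1$, so $\Pi$ satisfies the assumption of Proposition \ref{prop:poles}.
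\item The divisors $\dv(s)+q\Lambda$, for $s\in H^0(X,L)$, have no common point outside $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a normal, finitely generated, graded subalgebra $\sA'\subset\sA$ that contains $\theta$ and $H^0(X,L)$, such that $N\to\Spec\sA'$ is an open immersion onto the union of the sets $\{s\neq0\}$. Let $Z_0=\mathrm{Proj}\,\sA'[t]$ with $\deg t=1$. The divisor $\{t=0\}$ is prime and ample. Since $\deg\theta=1$, its valuation is $-\deg$.

Let $Z^\circ$ be the smooth locus of $Z_0$ with the closure of $\Spec\sA'\setminus N$ removed. By blowing up outside $Z^\circ$ we obtain a projective manifold $Z$ such that $B:=Z\setminus Z^\circ$ is a divisor. Let $Z_\infty$ be the strict transform of $\{t=0\}$, and set $\Lambda=Z_\infty+cB$ with $c\gg0$. Then Setup \ref{setup}(a) and statement (c) hold by construction. Statement (b) holds since the bracket lowers degrees by one.

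Choose $c_0$ such that $V\otimes L^{c_0}$ is globally generated, and fix $0\neq s\in H^0(X,L)$. The algebra $\bigoplus_{k\geq c_0m}\sA_{m,k}$ is the section ring of two globally generated line bundles on $\PP(V)$, so it is finitely generated. It contains $s^{c_0m}\sA_{m,k}$ for all $m,k$. Hence, for $c\gg 0$, every $g\in\sA$ has poles of order at most $(c-1)\deg g$ along $B$. This proves statement (a) and Setup \ref{setup}(b).
\end{proof}

\subsection{Bigness of the extension}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
The divisor $\PP(T_X)\subset\PP(V)$ represents the tautological class, so (b) and (c) are equivalent. Since $S^mV$ has a filtration with quotients $S^iT_X$, condition (b) implies (a). If $n=1$ and $T_X$ is big, then $X=\PP^1$ and $V=\sO_{\PP^1}(1)^{\oplus2}$.

Suppose from now on that $n\geq2$, that $T_X$ is big, and that $V$ is not big. Choose $0\neq f\in H^0(X,S^{m_0}T_X\otimes L^{-1})$ and apply Lemma \ref{lem:compactification} with $q=m_0+1$. Then $f$ is a regular function of degree $-1$ on $N_0$, so it vanishes at infinity. We will show that it does not have enough poles to balance these zeros.

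\emph{Step 1. A model on which $\Pi$ has small poles.} Set $A_1=\Lambda-B'$ and fix $c$ such that $cA_1+K_Z$ and $cA_1-K_Z-B$ are ample. Let $\rho\geq 2c$ be an integer, and let $j$ be sufficiently divisible. The constants $C$ below depend neither on $\rho$ nor on $j$. On $W=W_j$ we set $I=I_j$ and $\Delta=(1-\frac1j)\,p^{-1}(B)_{\rm red}$. The divisor $I-A_1$ is effective and lies over $B$, so
\begin{equation}\label{eq:adjoint}
K_W+\Delta+\rho I=(\rho-c)I+(K_Z+cA_1)+E_0,
\end{equation}
where $E_0$ is effective and lies over $B$. In particular this divisor is big.

Since $(W,\Delta)$ is klt and $I$ is semiample, $K_W+\Delta+\rho I$ has a $\Q$-factorial minimal model $W\dashrightarrow\overline W$ on which it is semiample \cite[Thm.1.2]{BCHM10}. We denote push-forwards from $W$ to $\overline W$ by a bar. Let $W'$ be a smooth model that dominates $W$ and $\overline W$ and on which the map to $X$ is a morphism. Let $H$ be the pull-back of $L$ to $W'$, and set
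$$
R:=\tfrac1\rho\big(K_{\overline W}+\overline\Delta+\rho\overline I\big).
$$
Then $\rho R$ is the mobile part of $K_W+\Delta+\rho I$. By \eqref{eq:adjoint} the fixed part is at most $E_0$, so
\begin{equation}\label{eq:lower}
R\equiv(1-\tfrac c\rho)I+(\text{nef})+(\text{effective, lying over }B).
\end{equation}
On the other hand sections of multiples of $\rho R$ give sections of the same multiples of $K_Z+B+\rho\Lambda$, hence of $(\rho+c)\Lambda$. So for $j'$ sufficiently divisible
\begin{equation}\label{eq:upper}
R\preceq(1+\tfrac c\rho)I_{j'},\qquad I\preceq I_{j'} .
\end{equation}

Let $\Gamma_W\sim_\Q K_W+\Delta+\rho I$ be given by a general member of a divisible multiple. Then $\Gamma:=p_*(\Gamma_W-\Delta+\rho G_j)$ is effective and $\Q$-linearly equivalent to $K_Z+\rho\Lambda$. For every $v$ we have
$$
a_Z(v)+v(\Gamma)-\rho\,v(G_j)=a_W(v)+v(\Gamma_W)-v(\Delta)>0 .
$$
For a component of $\Delta$ that is not contracted on $\overline W$ this number is $1/j$. Call a prime divisor on $\overline W$ a \emph{boundary divisor} if it does not come from a divisor on $N$. Proposition \ref{prop:poles} and Lemma \ref{lem:fujita}(a) show that every boundary divisor satisfies
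\begin{equation}\label{eq:boundary}
\beta(v)+v(\overline I)\leq\varepsilon\,v(\overline B),\qquad\text{where }\varepsilon:=\frac{1+C\rho}{j}.
\end{equation}
For $Z_\infty$ this follows from Lemma \ref{lem:compactification}(b).

Let $D\subset W'$ be the strict transform of $N_0$. For $s\in H^0(X,L)$ let $H_s\in|H|$ be the corresponding divisor, and write
$$
\dv(\theta)=D+F-I,\qquad \dv(s)=H_s+Q-qI .
$$
By Lemma \ref{lem:compactification} the divisors $F$ and $Q$ are effective and $Q\leq CB$.

\emph{Step 2. If $E\subset W'$ is a prime divisor with $E\cdot H\cdot R^{d-2}>0$, then $v=\ord_E$ satisfies $v(F)\leq\varepsilon\,v(\overline B)$.}

Assume that $v(F)>\varepsilon\,v(\overline B)$. Then $E$ is not a divisor of $N$, and $v(F)=v(\theta)+v(I)$. By \eqref{eq:betatheta} and \eqref{eq:boundary} it is not a boundary divisor, so it is exceptional over $\overline W$.

Let $\Omega$ be the symplectic volume form of $N$. For $l$ divisible choose general sections $g_0\Omega^l,\dots,g_{2n}\Omega^l$ of $l(K_W+\Delta+\rho I)$. Then $g_i\in\sA$, and we set $z_i=g_i/g_0$. Since $E\cdot H\cdot R^{2n}>0$, for general $s_0,s_1\in H^0(X,L)$ the functions $z_1,\dots,z_{2n}$ and $s_1/s_0$ restrict to algebraically independent functions on $E$. The $z_i$ are units at the generic point of the centre $S\subset\overline W$ of $v$, so $S$ has dimension $2n=d-2$.

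Let $g,h$ be rational functions whose zeros and poles near the generic point of $S$ are boundary divisors. By \eqref{eq:boundary} the divisor of $\{g,h\}/gh$ is at least $\overline I-\varepsilon\overline B$ near this point. Since $I$ is nef, the negativity lemma gives $v(\overline I)\geq v(I)$. Therefore
\begin{equation}\label{eq:positive}
v([g,h])\geq v(\theta)+v(I)-\varepsilon\,v(\overline B)>0 .
\end{equation}
In particular Lemma \ref{lem:key} applies to the $z_i$.

\emph{1st case. $S$ lies in a boundary divisor.} Let $y$ be a local equation of a multiple of this divisor. Then \eqref{eq:positive} contradicts Lemma \ref{lem:key}(a).

\emph{2nd case. $S$ lies in no boundary divisor.} Then $v(I)=0$ and $v(\theta)>0$. At the generic point of $S$ all elements of $\sA$ are regular and $\Omega$ generates the canonical sheaf, so the $g_i$ are units. We have $v(s_0)>0$, since otherwise the residue of $s_1/s_0$ would lie in $\C(S)$, which is algebraic over the field generated by the $z_i$.

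By Lemma \ref{lem:key}(b) the valuation $v$ is trivial on $\C(X)$, and $v(\ell)=0$ for every non-zero rational section $\ell$ of $V$ with $\ell(s_0)=\ell(s_1)=0$. The differentials $ds$ generate $V^*\otimes L$, which has rank $n+1\geq3$. Hence, as the general pair $(s_0,s_1)$ varies, these sections $\ell$ span $V$ over $\C(X)$. It follows that $v\geq k\,v(s_0)$ on $\sA_{m,k}$.

Thus $g_i$ has the same residue as its component $g_i'$ in $\bigoplus_m\sA_{m,0}$. The $2n$ quotients $g_i'/g_0'$ have algebraically independent residues and $v(\theta)>0$, so together with $\theta$ they are algebraically independent. Hence $\bigoplus_mH^0(X,S^mV)$ has transcendence degree $2n+1$. This means that $V$ is big, a contradiction.

\emph{Step 3. Counting zeros and poles.} By Serre vanishing we can fix $r$ such that for every $s\in H^0(X,L)$ the function $fs^r$ on $N_0$ extends to an element of $\sA_{m_0,r-1}$. This element has degree $qr-1$, so its divisor is at least $-(qr-1)I$. On the normalisation of $D$ we obtain $\dv(f)\geq I-rQ-rH_s$. Since $|H|$ is basepoint-free, this implies $\dv(f)\geq I-rQ$. Now $D$ does not lie over $B$, so by \eqref{eq:lower}
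\begin{equation}\label{eq:poles}
r\,D\cdot Q\cdot R^{d-2}\geq D\cdot I\cdot R^{d-2}\geq 2^{2-d}\,D\cdot A_1^{d-1}>0 .
\end{equation}
The last number is computed on $Z$, so it depends neither on $\rho$ nor on $j$.

On the other hand we have $D\equiv I-F$ and $Q\equiv qI-H$. Since $F\cdot I\cdot R^{d-2}\geq0$, this gives
$$
D\cdot Q\cdot R^{d-2}\leq I\cdot Q\cdot R^{d-2}+F\cdot H\cdot R^{d-2}.
$$
We have $B\preceq CA_1\preceq 2CR$. Pushing forward to $\overline W$ we get $\overline B\preceq2CR$. Moreover $H\preceq q\Lambda$ and $R\preceq2\Lambda$. So Step 2 yields
$$
F\cdot H\cdot R^{d-2}\leq\varepsilon\,\overline B\cdot H\cdot R^{d-2}\leq C\varepsilon .
$$
By \eqref{eq:lower} and \eqref{eq:upper} we have
$$
I\cdot Q\cdot R^{d-2}\leq q\,(1+\tfrac c\rho)^{d-2}\vol(\Lambda)-(1-\tfrac c\rho)^{d-2}\,H\cdot I^{d-1}.
$$
Finally $H\cdot I^{d-1}=qI^d-Q\cdot I^{d-1}$ tends to $q\vol(\Lambda)$ by Lemma \ref{lem:fujita}(b). For fixed $\rho$ we conclude that
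$$
\limsup_{j\to\infty}\ D\cdot Q\cdot R^{d-2}\leq C/\rho .
$$
For $\rho\gg0$ this contradicts \eqref{eq:poles}.
\end{proof}

\section{Unirational fibrations}

\subsection{Two foliations on the symplectic cone}

In this subsection we assume that $V$ is big. Let $\zeta$ be the tautological class on $P:=\PP(V)$, let $H$ be the pull-back of $L$, and set
$$
\alpha:=\sup\{t\ |\ \zeta-tH\text{ is pseudoeffective}\}\in(0,\infty).
$$
Choose a non-zero movable class $\gamma$ with $(\zeta-\alpha H)\cdot\gamma=0$. Since $\zeta$ is big we have $\zeta\cdot\gamma>0$, so we can assume that $H\cdot\gamma=1$ and $\zeta\cdot\gamma=\alpha$. All slopes are taken with respect to $\gamma$. Note that $\alpha m+k\geq0$ if $\sA_{m,k}\neq0$.

The $\TT$-invariant vector fields on $N$ form a vector bundle $\sT$ of rank $2n+2$ on $P$. The symplectic form has weight $(1,0)$, so it gives an isomorphism $\sT\simeq\sT^*\otimes\sO_P(\zeta)$. Consider the following steps of the Harder--Narasimhan filtration of $\sT$:
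$$
\sG:=\text{the part with slopes}>0,\qquad \sI:=\text{the part with slopes}\geq\alpha .
$$
We have $\sI\subset\sG$, and by uniqueness of the filtration $\sI$ is the symplectic orthogonal of $\sG$. The Lie bracket induces an $\sO_P$-linear map $\wedge^2\sG\to\sT/\sG$, which is zero by \eqref{eq:slopes}.

Let $P^\circ\subset P$ be the open set where $\sG$ is a subbundle. Its complement has codimension at least two. On its preimage $N^\circ\subset N$ the sheaf $\sG$ defines a regular coisotropic foliation, and we keep the notation $\sG$, $\sI$ for the pull-backs.

\begin{lemma}\label{lem:exp}
There exist an integer $b$ and a rational map $e\colon X\times\Aff^b\dashrightarrow X$ with the following properties.
\begin{enumerate}[(a)]
\item For general $x\in X$, the closure of $e(\{x\}\times\Aff^b)$ contains $x$.
\item If $h\in\C(X)$ satisfies $h\circ e=h\circ\mathrm{pr}_X$, then the Hamiltonian vector field of $h$ on $N$ is tangent to $\sG$.
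\end{enumerate}
\end{lemma}

\begin{proof}
We use the classical affine structure on the leaves of $\sI$ (see \cite{Wei71} for the Lagrangian case). Near a point of $N^\circ$ let $y=(y_i)$ be a holomorphic submersion defining $\sG$. The Hamiltonian fields $X_{y_i}$ are a frame of $\sI$. For a vector $a=\sum a_iX_{y_i}$ in the fibre of $\sI$ at this point, let $t\mapsto\exp(ta)$ be the integral curve of the field $\sum a_iX_{y_i}$ with constant coefficients. Since $\sI\subset\sG$, the map $y$ is constant on this curve. Another choice of $y$ changes the frame by a matrix depending only on $y$, so the curve does not depend on the choice. The torus multiplies the symplectic form by constants, so the construction is $\TT$-equivariant.

For $s\in H^0(X,L)$ expand
$$
s(\exp(ta))=\sum_{i\geq0}s_i(a)\,t^i .
$$
Then $s_i$ is a holomorphic section of $S^i\sI^*$ on $N^\circ$ of weight $(0,1)$. It descends to $P^\circ$, and by Hartogs' theorem and GAGA it extends to an algebraic section of $S^{[i]}\sI^*\otimes\sO_P(H)$. By \eqref{eq:slopes} all slopes of this sheaf are at most $1-i\alpha$. Hence $s_i=0$ for $i>1/\alpha$.

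The finite sums $\sum_is_i$ define a morphism from the total space of $\sI$ over $N^\circ$ to $H^0(X,L)^*$. For small $a$ its value is the image of $\exp(a)$ in $X^\times$, so it maps into the affine cone over $X$. We obtain a rational map $e$ from this total space to $X$. It is defined along the zero section and agrees there with the projection to $X$. The total space is birational over $X$ to $X\times\Aff^b$ for some $b$, so (a) holds.

A function $h$ as in (b) is constant on the curves $\exp(ta)$. Thus $dh$ vanishes on $\sI$, and $X_h$ lies in $\sI^\perp=\sG$.
\end{proof}

So far we have not even excluded that $\sI=0$. The next two lemmas show that $\sG$ is small, hence that $\sI$ is large. The first is a variant of the jet counting used in \cite{Bos01,BM16,CP19} to prove algebraicity of leaves. Let $r$ be the rank of $\sG$, and set
$$
\sA(c):=\bigoplus_{\alpha m+k\leq c}\sA_{m,k}.
$$

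\begin{lemma}\label{lem:growth}
There is a constant $C$ with the following property. If $c\geq1$ and $S\subset\sA(c)$ is a finite-dimensional subspace, then the restriction of $S$ to the germ of the leaf of $\sG$ at a very general point has dimension at most $Cc^r$.
\end{lemma}

\begin{proof}
We can assume that $S$ is graded. The trivial bundle $S\otimes\sO_{N^\circ}$ descends to a bundle $\sK_0$ on $P^\circ$, which is a direct sum of line bundles $\sO(-m\zeta-kH)$ of slope at least $-c$. Let $\sK_i\subset\sK_0$ be the kernel of the evaluation map to jets of order $i-1$ along $\sG$. Then $\sK_i/\sK_{i+1}$ is a subsheaf of $S^i\sG^*$, and we denote its rank by $r_i$. The dimension to be estimated is $\sum r_i$, which is the rank of $\sK_0/\sK_i$ for $i\gg0$.

This quotient has slope at least $-c$. With $\lambda=\mu_{\min}(\sG)>0$ we deduce from \eqref{eq:slopes} that
$$
\lambda\sum_i i\,r_i\leq c\sum_i r_i .
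$$
So the terms with $i\leq2c/\lambda$ contribute at least half of $\sum r_i$. Since $r_i\leq\binom{i+r-1}{r-1}$, the statement follows.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $h\in\C(X)$ be a non-constant function whose Hamiltonian vector field is tangent to $\sG$. Then there is a constant $C$ such that every $g\in\sA_{m,k}$, viewed as a polynomial on the fibres of $N\to X^\times$, has degree at most $C(\alpha m+k+1)$ in the direction $dh$.
\end{lemma}

\begin{proof}
The derivation $\{\cdot,h\}$ is the fibrewise derivative in the direction $dh$. Let $K\subset\C(N)$ be its kernel, and let $\ell$ be a rational section of $V$ with $\ell(h)=1$. Then $\C(N)=K(\ell)$, and $g\in K[\ell]$. We have to bound its degree $\delta$, and we can assume that $\delta\geq1$.

Since $X_h$ is tangent to $\sG$, there are $y_1,\dots,y_{r-1}\in K$ that form, together with $\ell$, coordinates on the leaf through a general point. On this leaf the elements of $K$ are functions of the $y_i$ alone. Write $\ell$ and the $y_i$ as fractions with a common denominator $g_0$, with numerators and denominator in some $\sA(c_0)$. These choices do not depend on $g$.

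Set $w=\alpha m+k+1$, and let $c\geq\delta$ be an integer. Consider the functions
$$
y^J\ell^ag^b,\qquad |J|\leq c,\quad 0\leq a<\delta,\quad 0\leq b\leq c/w .
$$
Their degree in $\ell$ determines $a$ and $b$, so they are linearly independent on a very general leaf. After multiplication by $g_0^{2c}$ they lie in $\sA((2c_0+1)c)$. Their number is at least $\delta c^r/((r-1)!\,w)$. By Lemma \ref{lem:growth} we obtain $\delta\leq Cw$.
\end{proof}

\subsection{The fibration}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $T_{X/Y}$ is big, so is $T_X$. Assume now that $T_X$ is big. By Theorem \ref{thm:extension} the bundle $V$ is big, so the preceding subsection applies.

\emph{Step 1. Construction of $\Phi$.} The map $e$ of Lemma \ref{lem:exp} is dominant, so we can define $e_i\colon X\times\Aff^{ib}\dashrightarrow X$ by $e_1=e$ and $e_{i+1}(x,t,t')=e(e_i(x,t),t')$. Let $\sR_i\subset X\times X$ be the closure of the image of $(\mathrm{pr}_X,e_i)$. These sets are irreducible, and by Lemma \ref{lem:exp}(a) they contain the diagonal and form an increasing sequence. Choose $i$ such that $\sR:=\sR_i=\sR_{2i}$.

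For general $x$ the fibre $\sR_x$ is the closure of $e_i(\{x\}\times\Aff^{ib})$, so it is irreducible and unirational. If $(x,x')\in\sR$ is general, then $x'$ is a general point of $X$ and $\sR_{x'}\subset(\sR_{2i})_x=\sR_x$. The dimensions are equal, so $\sR_{x'}=\sR_x$. Since $x\in\sR_x$, the $\sR_x$ are the general fibres of the rational map
$$
\Phi\colon X\dashrightarrow Y\subset\mathrm{Chow}(X),\qquad x\mapsto[\sR_x].
$$
This proves (a). The map $e_i$ parametrises the generic fibre over the field $\C(X)$, which is the last assertion of the theorem. Since $\sR_1\subset\sR$, we also have $\Phi\circ e=\Phi\circ\mathrm{pr}_X$.

\emph{Step 2. The sheaf $\sF:=T_{X/Y}$ is big.} We can assume that $\dim Y>0$. Set $\sQ=T_X/\sF$, and let $V_\sF$ be the kernel of $V\to\sQ$. The differentials of a transcendence basis of $\C(Y)$ span $\sQ^*$ at the generic point. By Lemma \ref{lem:exp}(b) we can apply Lemma \ref{lem:degree} to each element of this basis. Hence, for a non-zero $g\in\sA_{m,-k}$, the total degree $\delta$ of $g$ in the directions of $\sQ^*$ satisfies
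$$
\delta\leq C(\alpha m-k+1).
$$
Fix an embedding of the torsion-free sheaf $\sQ$ into a direct sum of copies of some $L^{c}$. Since $\zeta-tH$ is big for $0\leq t<\alpha$, we can choose $g$ such that $m$ is arbitrarily large and $k/m$ is arbitrarily close to $\alpha$. In particular we can achieve $c\delta<k$.

We now work on the locus where $\sQ$ is locally free, whose complement has codimension at least two. The part of $g$ of degree $\delta$ along $\sQ^*$ is a non-zero section of
$$
S^{m-\delta}V_\sF\otimes S^\delta\sQ\otimes L^{-k}.
$$
The bundle $S^{m-\delta}V_\sF$ has a filtration with quotients $S^a\sF$, and $S^\delta\sQ$ embeds into a direct sum of copies of $L^{c\delta}$. Thus
$$
H^0(X,S^{[a]}\sF\otimes L^{c\delta-k})\neq0
$$
for some $a$. Since $c\delta-k<0$ we have $a>0$, so $\sF$ is big.
\end{proof}

\subsection{Fano manifolds with Picard number one}

Let $\sK$ be a family of minimal rational curves, that is, a dominating and locally unsplit family. Let $\mathcal C_x$ be its VMRT at a general point $x$. We recall two facts from \cite[Sect.2.2]{HLS22} about the total dual VMRT $\check{\mathcal C}\subset\PP(T_X)$. It is dominated by curves that lie over members of $\sK$ and have degree zero with respect to the tautological class. Its fibre $\check{\mathcal C}_x$ is the projective dual of $\mathcal C_x$. The VMRT is not dual defective if $\check{\mathcal C}_x$ is a hypersurface.

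\begin{proof}[Proof of Theorem \ref{thm:fano}]
Let $\Phi\colon X\dashrightarrow Y$ be given by Theorem \ref{thm:main}, and set $\sF=T_{X/Y}$. Choose a non-zero section $g$ of $S^{[m]}\sF\otimes L^{-k}\subset S^mT_X\otimes L^{-k}$ with $k>0$. The corresponding divisor in $\PP(T_X)$ has negative degree on the curves dominating $\check{\mathcal C}$, so it contains $\check{\mathcal C}$.

For general $x$, every component of the hypersurface $\check{\mathcal C}_x$ is therefore defined by a factor of the polynomial $g_x\in S^m\sF_x$. This factor lies in the symmetric algebra of $\sF_x$, so its differential at any point is a vector of $\sF_x$. By biduality $\mathcal C_x$ consists of directions in $\sF_x$. Hence a general member of $\sK$ is tangent to $\sF$.

Such a curve is free, so it avoids the indeterminacy locus of $\Phi$, and it is contracted by $\Phi$. It has degree zero on the pull-back of an ample divisor on $Y$. Since $X$ has Picard number one, $Y$ must be a point. Thus $X$ is unirational.
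\end{proof}

\end{document}
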